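# Which Tails Bridge Asymptotic Dependence and Independence? A Classification for Linear Transformations and Moving Average Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear transformations of independent variables underlie factor models, process convolutions and discretized random fields. Zhang, Bolin, Engelke and Huser showed that exponential-tailed innovations allow such models to be either asymptotically dependent or asymptotically independent, and they asked whether any other tail does so. We answer this through a classification that assumes no regularity of the upper tail. If some exponential moment is infinite, the tail dependence coefficient exists for all nonnegative weights exactly when the tail is of one of four classical types. We compute the coefficient for each type, which also settles the boundary case left open by those authors. If all exponential moments are finite, asymptotic dependence requires the two variables to share every innovation. Lognormal and uniform innovations turn out to produce both regimes. However, among models that share some but not all innovations, only exponential tails give asymptotic independence together with a continuum of degrees of asymptotic dependence. For stationary Lévy-driven moving averages with flat-topped kernels, we determine which noises allow the regime to change with distance. Normal inverse Gaussian noise does, and variance gamma noise does not.

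## 1 Introduction

Many non-Gaussian models for time series and spatial data are built by filtering independent noise. The basic example is the pair

$$X_a=a_1Y_1+\dots+a_nY_n,\qquad X_b=b_1Y_1+\dots+b_nY_n,\tag{1}$$

where the innovations $Y_i$ are independent with distribution function $F$ and the weights are nonnegative. Its continuous counterpart is the moving average

$$u(s)=\int_{\mathbb R^d}G(s-t)\,\mathcal M(\mathrm dt)\tag{2}$$

of a Lévy basis $\mathcal M$. Discretizing (2), or a stochastic partial differential equation that it solves, leads back to (1) (Bolin, 2014).

For $0<p<1$, choose $w_a$ and $w_b$ with $\Pr(X_a>w_a)=\Pr(X_b>w_b)=p$. The tail dependence coefficient (Coles et al., 1999) is

$$\chi(a,b)=\lim_{p\downarrow0}\chi(a,b;p),\qquad \chi(a,b;p)=p^{-1}\Pr(X_a>w_a,\ X_b>w_b).$$

The pair is *asymptotically dependent* if this limit exists and is positive, and *asymptotically independent* if it is zero. The two regimes extrapolate joint risk very differently. Models that contain both, or that pass from one to the other with distance, are therefore much sought after (Nolde and Zhou, 2021; Huser and Wadsworth, 2022).

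With regularly varying innovations, a single shared innovation makes (1) asymptotically dependent. With Gaussian innovations, only proportional weights do. Zhang et al. (2023) found that exponential tails lie in between. The pair is then asymptotically dependent if the largest entries of $a$ and $b$ occupy the same positions, and asymptotically independent if they occupy disjoint positions. These authors left the intermediate configurations unresolved. They ended by asking whether exponential tails are alone in producing both regimes.

That question concerns all distributions, so it calls for a converse theorem, one that derives the form of the tail from the dependence of the linear model. Our main result, Theorem 3.1, is such a converse. Suppose that some exponential moment of $F$ is infinite, and that $\chi$ merely exists for the pairs $(Y_1,Y_1+tY_2)$, $t>0$. Then $F$ must be of one of four types, and $\chi$ exists for every pair (1). Apart from continuity and a moment condition on the lower tail, nothing else is assumed. Theorem 3.2 computes $\chi$ for each type. Theorem 3.3 treats lighter tails and contains a second converse, for bounded innovations. Corollary 3.4 answers the question, and Section 4 draws the consequences for the process (2). One case remains unsettled, concerning very light tails outside all max-domains of attraction; it is described after Theorem 3.3 and does not affect these conclusions.

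Earlier work starts from a prescribed tail class. Extremes of linear processes were studied class by class by Davis and Resnick (1985, 1988, 1991), Rootzén (1986), Klüppelberg and Lindner (2005) and, in continuous time, Fasen (2006, 2009). Engelke et al. (2019) analysed models with one common factor over many tail classes. Opitz (2017) found $\chi$ for (2) with indicator kernels and subexponential, convolution equivalent or gamma-tailed noise, and Krupskii and Huser (2022) treated Cauchy noise. Several of our explicit formulas are known or follow from the methods of these papers. The converse statements are, to our knowledge, new. They differ from the inverse problems of Jacobsen et al. (2009), where the filtered variable is assumed to be regularly varying. They are closer to Mercerian theorems (Bingham et al., 1987, Chapter 5) and to the work of Rudin (1973) and Foss and Korshunov (2007) on ratios of convolution tails. From the last two papers we borrow the idea of bounding a lower limit by integrating against increasing weights.

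## 2 Preliminaries on Tail Classes

Let $Y$ have distribution function $F$, survival function $\bar F$ and upper endpoint $x^*\le\infty$. Put

$$M(\theta)=\mathbb Ee^{\theta Y},\qquad \kappa(\theta)=\log M(\theta),\qquad \beta=\sup\{\theta\ge0:M(\theta)<\infty\}\in[0,\infty].$$

For finite $\gamma\ge0$, write $\bar F\in\mathscr L_\gamma$ if $\bar F(x-s)/\bar F(x)\to e^{\gamma s}$ for all real $s$ as $x\to\infty$. In that case $\gamma=\beta$, and we call the tail *exponential* if $\beta>0$. Write $\bar F\in\mathscr S_\beta$ if, in addition, $M(\beta)<\infty$ and $\overline{F*F}\sim2M(\beta)\bar F$. The tail is *rapidly varying* if $\bar F(\lambda x)/\bar F(x)\to0$ for all $\lambda>1$. We write $\mathrm{RV}_{-\alpha}$ for regular variation at infinity with index $-\alpha$.

We distinguish six mutually exclusive types.

| Type | Definition | Example |
|---|---|---|
| P | $\bar F\in\mathrm{RV}_{-\alpha}$, $0\le\alpha<\infty$ | Student |
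| S | $\bar F\in\mathscr S_0$ and rapidly varying | lognormal |
| C | $\bar F\in\mathscr S_\beta$, $0<\beta<\infty$ | normal inverse Gaussian |
| E | $\bar F\in\mathscr L_\beta$, $0<\beta<\infty$, $M(\beta)=\infty$ | variance gamma |
| W | $x^*<\infty$ and $\bar F(x^*-1/\cdot)\in\mathrm{RV}_{-\alpha}$, $0\le\alpha<\infty$ | uniform |
| N | $\beta=\infty$ and not of type W | normal |

For types P, S and C, define $\omega(x)=\lim_{w\to\infty}\bar F(w/x)/\bar F(w)$ for $0<x\le1$, and $\omega(0)=0$. Thus $\omega(x)=x^\alpha$ in type P, and $\omega(x)=\mathbf 1\{x=1\}$ in types S and C.

We use five known results.

**F1** (Breiman, 1965; Embrechts and Goldie, 1980; Bingham et al., 1987). Let $U$ have its tail in $\mathscr L_\beta$, where $0<\beta<\gamma$, and let $V$ be independent of $U$. Then $\log\Pr(U>x)\sim-\beta x$, and $\Pr(U>x-s)\le Ce^{\gamma s}\Pr(U>x)$ for all $x$ and all $s\ge0$. If $V$ has its tail in $\mathscr L_\beta$, so does $U+V$. If $\mathbb Ee^{\gamma V}<\infty$, then $\Pr(U+V>x)\sim\mathbb Ee^{\beta V}\Pr(U>x)$.

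**F2** (Cline, 1986; Pakes, 2004). The class $\mathscr S_\beta$ is closed under tail equivalence, and $\mathscr S_0$ contains the regularly varying tails. If $\bar F\in\mathscr S_\beta$ and $V_1,\dots,V_n$ are independent with $\Pr(V_i>x)/\bar F(x)\to c_i<\infty$, then
$$\Pr\Big(\sum_iV_i>x\Big)\Big/\bar F(x)\to\sum_ic_i\prod_{k\ne i}\mathbb Ee^{\beta V_k}.$$

**F3** (Foss and Korshunov, 2007, Theorem 3). If $F$ has unbounded support in $[0,\infty)$ and $\overline{F*F}/\bar F\to c\in(0,\infty]$, then $c=2M(\beta)$.

**F4** (Sgibnev, 1990; Pakes, 2004; Watanabe, 2008). Let $F$ be infinitely divisible with Lévy measure $\nu$, and let $\bar\nu(x)=\nu(x,\infty)$. Then $\bar F\in\mathscr S_\beta$ if and only if the normalized restriction of $\nu$ to $(1,\infty)$ has its tail in $\mathscr S_\beta$. In that case $\bar F\sim M(\beta)\bar\nu$.

**F5** (Resnick, 1987, Section 1.1). If $F$ is in the Gumbel max-domain of attraction, then for some $y_0<x^*$,
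$$\bar F(y)=c(y)\exp\Big\{-\int_{y_0}^y\frac{\mathrm dv}{g(v)}\Big\},\qquad y_0\le y<x^*.$$
Here $g$ is positive and absolutely continuous with $|g'|\le1$. As $y\uparrow x^*$, we have $c(y)\to c\in(0,\infty)$ and $g'(y)\to0$.

## 3 Linear Transformations

### 3.1 General Framework and Outline

Throughout, $a,b\in[0,\infty)^n$ are nonzero, and we assume:

- **A.1** The $Y_i$ are independent with a common continuous distribution function $F$.
- **A.2** If $0<\beta<\infty$, then $\mathbb E|Y|<\infty$.

Assumption A.2 restricts only the lower tail, and it enters only through Lemma A.4. Write $J_a=\{i:a_i>0\}$ for the support of $a$ and $I_a=\arg\max_ia_i$ for its set of maximizers. Rescaling $a$ or $b$ does not change $\chi$.

Call $F$ *admissible* if $\chi(a,b)$ exists for all $n$, $a$ and $b$. This is what is needed for every model (1) to belong to one of the two regimes. We write $\chi_t$ for the coefficient of the *test pair* $(Y_1,Y_1+tY_2)$.

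Section 3.2 identifies the admissible distributions with $\beta<\infty$, and Section 3.3 computes their coefficients. Section 3.4 treats $\beta=\infty$, and Section 3.5 answers the question of Zhang et al. (2023). The proofs are in Appendix A.

### 3.2 Heavy and Exponential Tails

**Theorem 3.1.** *If $\beta<\infty$, the following are equivalent.*

1. *The limit $\chi_t$ exists for every $t>0$.*
2. *$F$ is admissible.*
3. *$F$ is of type P, S, C or E.*

Since types W and N together make up the case $\beta=\infty$, every admissible distribution has exactly one of the six types.

The proof rests on a simple identity. At each level, one minus the coefficient of the test pair is the total variation distance between the law of $Y_2$ and its law given that $Y_1+tY_2$ is large. For heavy tails, we show that the limit must equal a value dictated by the moments of $F$. For $0<\beta<\infty$ and small $t$, the distance measures the local decay rate of $\bar F$, and its convergence forces that rate to settle.

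### 3.3 The Tail Dependence Coefficient

**Theorem 3.2.** *Distributions of types P, S, C, E and W are admissible. In (i)–(iii), normalize so that $\max_ia_i=\max_ib_i=1$.*

*(i) In type P,*
$$\chi(a,b)=\sum_{i\in J_a\cap J_b}\min\Big\{\frac{a_i^\alpha}{\sum_{k\in J_a}a_k^\alpha},\ \frac{b_i^\alpha}{\sum_{k\in J_b}b_k^\alpha}\Big\}.$$

*(ii) In types S and C,*
$$\chi(a,b)=|I_a\cap I_b|\;\mathbb E\min\Big\{\frac{e^{\beta X_a}}{|I_a|\,\mathbb Ee^{\beta X_a}},\ \frac{e^{\beta X_b}}{|I_b|\,\mathbb Ee^{\beta X_b}}\Big\}.$$
*In type S this equals $|I_a\cap I_b|/\max(|I_a|,|I_b|)$.*

*(iii) In type E, $\chi(a,b)=0$ if $I_a\ne I_b$. If $I_a=I_b=I$, put $Z_a=\sum_{i\notin I}a_iY_i$ and $Z_b=\sum_{i\notin I}b_iY_i$. Then*
$$\chi(a,b)=\mathbb E\min\Big\{\frac{e^{\beta Z_a}}{\mathbb Ee^{\beta Z_a}},\ \frac{e^{\beta Z_b}}{\mathbb Ee^{\beta Z_b}}\Big\}.$$

*(iv) In type W, $\chi(a,b)=0$ if $J_a\ne J_b$. Otherwise delete the zero weights and normalize so that $\prod_ia_i=\prod_ib_i=1$. Then*
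$$\chi(a,b)=\frac{\mu_\alpha(\Delta_a\cap\Delta_b)}{\mu_\alpha(\Delta_a)},\qquad \Delta_a=\{z\in[0,\infty)^n:a\cdot z<1\},$$
*where $\mu_\alpha(\mathrm dz)=\prod_i\alpha z_i^{\alpha-1}\mathrm dz_i$ for $\alpha>0$, and $\mu_0$ is the unit mass at the origin.*

Part (i) is classical for $\alpha>0$. For exponential tails with $I_a=I_b$ the formula is Proposition 3.1 of Zhang et al. (2023), and disjoint $I_a$, $I_b$ are covered by their Proposition 3.3.

In their boundary case, $I_a$ and $I_b$ differ but intersect. Such pairs are asymptotically dependent in type C and asymptotically independent in type E. For any other exponential tail, the proof of Theorem 3.1 shows that $\chi$ fails to exist already for the boundary pair $(Y_1,Y_1+Y_2)$.

### 3.4 Lighter Tails

**Theorem 3.3.** *Let $\beta=\infty$.*

*(i) No pair with $J_a\ne J_b$ is asymptotically dependent.*

*(ii) If $F$ is admissible and some pair in which $b\ne a$ is a permutation of $a$ is asymptotically dependent, then $F$ is of type W.*

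*(iii) If $F$ is in the Gumbel max-domain of attraction, only pairs with $b$ proportional to $a$ are asymptotically dependent.*

Thus, for an admissible $F$ in any max-domain of attraction, the criterion for asymptotic dependence is as follows.

| P | S and C | E | W | N |
|---|---|---|---|---|
| $J_a\cap J_b\ne\emptyset$ | $I_a\cap I_b\ne\emptyset$ | $I_a=I_b$ | $J_a=J_b$ | $b\propto a$ |

Only the last column uses the domain of attraction, and it does so only when $J_a=J_b$ and $b$ is not a multiple of a permutation of $a$. We have not determined $\chi$ for those pairs when $F$ is of type N and lies in no max-domain of attraction. Nor do we characterize admissibility within type N.

### 3.5 Bridging the Two Regimes

Say that a pair *overlaps partially* if $J_a\cap J_b\neq\emptyset$ and $J_a\ne J_b$, that is, if the two variables share some but not all of their innovations.

**Corollary 3.4.** *Let $F$ be admissible.*

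*(i) Both regimes occur among partially overlapping pairs if and only if $F$ is of type S, C or E.*

*(ii) The values of $\chi$ on partially overlapping pairs include zero and a nondegenerate interval if and only if $F$ has an exponential tail.*

*(iii) The function $t\mapsto\chi_t$ is continuous and takes both zero and positive values if and only if $F$ is of type E.*

*(iv) Suppose also that $F$ is in a max-domain of attraction. The sets $\{(a,b):\chi=0\}$ and $\{(a,b):0<\chi<1\}$ both have interior points in $\mathbb R^{2n}$, for some $n$, if and only if $F$ has an exponential tail.*

Read literally, the question of Zhang et al. (2023) therefore has a negative answer.

**Example 1.** For lognormal innovations, $(Y_1+Y_2,\,Y_1+Y_3)$ has $\chi=1/2$, whereas $(Y_1+tY_2,\,tY_1+Y_2)$ has $\chi=0$ for $0<t<1$. For uniform innovations, the second pair has $\chi=2t/(1+t)$, whereas every test pair has $\chi=0$.

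Neither example gives a flexible parametric family. With lognormal innovations, generic weights give $\chi\in\{0,1\}$. With uniform innovations, asymptotic independence requires a weight to vanish. Parts (ii) and (iv) give the sense in which exponential tails really are unique.

## 4 Moving Average Processes

### 4.1 Main Results

We turn to the stationary process (2) itself, without discretization. Let $\chi_u(h)$ be the tail dependence coefficient of $(u(0),u(h))$, and let $|\cdot|$ now denote Lebesgue measure. We assume:

- **B.1** $\mathcal M$ is a homogeneous Lévy basis on $\mathbb R^d$, and the distribution $F$ of $\mathcal M([0,1]^d)$ is continuous and satisfies A.2.
- **B.2** $G:\mathbb R^d\to[0,1]$ is measurable, $D=\{G>0\}$ is bounded, and $A=\{G=1\}$ has positive measure.

Condition B.2 covers indicator kernels, nonnegative step kernels after rescaling, and smooth kernels with a flat top.

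**Theorem 4.1.** *(i) If $F$ is of type P, S or C, then*
$$\chi_u(h)=\frac{\int\min\{\omega(G(t)),\,\omega(G(t+h))\}\,\mathrm dt}{\int\omega(G(t))\,\mathrm dt}\cdot\frac{\mathbb Ee^{\beta\min\{u(0),u(h)\}}}{\mathbb Ee^{\beta u(0)}}.$$
*In types S and C, the first factor equals $|A\cap(A+h)|/|A|$.*

*(ii) If $\beta=\infty$, or if $0<\beta<\infty$ and $M(\beta)=\infty$, then $u$ is not asymptotically dependent at any lag $h\neq0$.*

For indicator kernels and the tail classes he considered, these statements are due to Opitz (2017). With those kernels, asymptotic dependence ends only where exact independence begins. General kernels allow an intermediate range, and Theorem 3.1 tells us which noises realize it.

**Corollary 4.2.** *Let $F$ be admissible. The following are equivalent.*

1. *For some kernel satisfying B.2, $u$ is asymptotically dependent at some nonzero lag and asymptotically independent at some lag $h$ with $|D\cap(D+h)|>0$.*
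2. *$F$ is of type S or C.*

### 4.2 Normal Inverse Gaussian and Variance Gamma Noise

**Example 2.** Let $G$ be radial, equal to one on the ball of radius $r$, strictly between zero and one for $r<\|t\|<R$, and zero elsewhere. Normal inverse Gaussian noise is of type C. It yields a stationary isotropic field that is

- asymptotically dependent for $\|h\|<2r$;
- dependent but asymptotically independent for $2r\le\|h\|<2R$;
- independent for $\|h\|\ge2R$.

The function $\chi_u$ is continuous, by Theorem 4.1(i), dominated convergence and the continuity of $u$ in probability. Variance gamma noise is of type E, and it gives asymptotic dependence at no nonzero lag, whatever the kernel in B.2.

Zhang et al. (2023) suggested variance gamma rather than normal inverse Gaussian innovations, because $\chi$ then decreases continuously to zero as a weight varies. Corollary 3.4(iii) identifies exactly which tails have that property. For stationary fields the preference is reversed.

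## 5 Conclusion

The existence of the tail dependence coefficient is a strong requirement on the innovations of a linear model. Unless all exponential moments are finite, it forces one of four classical tail types and thereby determines the coefficient of every pair. Several types produce both extremal regimes, but only exponential tails do so with adjustable strength, in the sense of Corollary 3.4. Among exponential tails, $M(\beta)=\infty$ gives a continuous transition in the weights, and $M(\beta)<\infty$ gives one in space.

We have not treated the exceptional pairs of Section 3.4, weights of both signs, or kernels without a flat top. We also do not know whether A.2 can be dropped.

## Appendix A: Lemmas and Proofs for Section 3

For any event $B$,

$$\chi(a,b;p)\le\Pr(B^c\mid X_a>w_a)+\Pr(B\mid X_b>w_b).\tag{3}$$

Put $T_t(w)=\Pr(Y_1+tY_2>w)=\mathbb E\bar F(w-tY)$. Conditioning on $Y_2$ shows that the coefficient of the test pair at level $p=T_t(w)$ is

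$$\chi_t(w)=\mathbb E\min\Big\{1,\frac{\bar F(w-tY)}{T_t(w)}\Big\}=1-\frac12\,\mathbb E\Big|\frac{\bar F(w-tY)}{T_t(w)}-1\Big|.\tag{4}$$

We begin with four lemmas for Theorem 3.1.

**Lemma A.1.** *Suppose that $a_j=0<b_j$ and that $(X_a,X_b)$ is asymptotically dependent. Then $\beta<\infty$, and there are constants $B,C>0$ such that $U=X_b-b_jY_j$ satisfies*
$$\Pr(U>x-s)\le Ce^{Bs}\Pr(U>x),\qquad x\in\mathbb R,\ s\ge0.$$

*Proof.* If $U\equiv0$, the pair is independent, so $U\not\equiv0$. Let $c=\chi(a,b)/3$, and choose $y_1<y_2<x^*$ with $\bar F(y_1)<c$. Apply (3) to the event $\{Y_j\le y_1\}$, which is independent of $X_a$. For all $w$ sufficiently close to the upper endpoint of $X_b$, this gives $\Pr(Y_j\le y_1\mid X_b>w)\ge c$. Hence
$$\Pr(U>w-b_jy_1)\ge c\Pr(X_b>w)\ge c\bar F(y_2)\Pr(U>w-b_jy_2).$$
If $x^*<\infty$, the left side vanishes near the endpoint while the middle term is positive. So $x^*=\infty$.

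With $\ell=b_j(y_2-y_1)$, we obtain $\Pr(U>x+\ell)\ge c'\Pr(U>x)$ for large $x$, and then for all $x$ after decreasing $c'>0$. Iteration gives the stated bound. The bound implies $\mathbb Ee^{\theta U}=\infty$ for $\theta>B$, so $\beta<\infty$. ∎

**Lemma A.2.** *Let $x^*=\infty$ and $r(s)=\limsup_{x\to\infty}\bar F(x/s)/\bar F(x)$. If $\chi_t$ exists, then $\chi_t\le1/\{1+r(s)\}$ for $0<s<t$.*

*Proof.* Given $\epsilon\in(0,1)$, choose $K$ with $\Pr(|Y|>K)<\epsilon$, and put $x=w-tK$. Then $\Pr(Y_2\le K,\ Y_1+tY_2>w)\le\bar F(x)$. For large $w$,
$$\Pr(Y_2>K,\ Y_1+tY_2>w)\ge(1-\epsilon)\bar F\{(w+K)/t\}\ge(1-\epsilon)\bar F(x/s).$$
By (3), $\chi_t(w)\le\epsilon+\{1+(1-\epsilon)\bar F(x/s)/\bar F(x)\}^{-1}$. Let $x\to\infty$ along a sequence attaining $r(s)$, and then let $\epsilon\downarrow0$. ∎

**Lemma A.3.** *Let $\beta<\infty$ and $\rho=\sup\{q\ge0:\mathbb E(Y^+)^q<\infty\}$, and suppose that $\chi_t$ exists.*

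*(i) If $\rho<\infty$, then $\chi_t\ge1/(1+t^\rho)$.*

*(ii) If $\rho=\infty$, $\beta=0$ and $t<1$, then $\chi_t=1$.*

*(iii) If $\beta>0$ and $t<1$, then $\chi_t>0$.*

*Proof.* Fix $K>0$, and put $Z=Y_1^++tY_2^++K$ and $\ell=\liminf_{x\to\infty}\Pr(Z>x)/\bar F(x)$. Since $T_t(w)\le\Pr(Z>w+K)$, identity (4) gives
$$\chi_t(w)\ge\Pr(tY\ge-K)\,\frac{\bar F(w+K)}{\Pr(Z>w+K)},\qquad\text{so}\qquad\chi_t\ge\frac{\Pr(tY\ge-K)}{\ell}.$$
As $K$ is arbitrary, it suffices to prove $\ell\le1+t^\rho$, $\ell\le1$ and $\ell<\infty$ in the three cases.

Let $k_n\ge0$ be continuous nondecreasing functions on $[0,\infty)$ such that $\mathbb Ek_n(Y^+)<\infty$ and $k_n(x)=o\{\mathbb Ek_n(Y^+)\}$ for each fixed $x$. If $\Pr(Z>x)\ge\ell'\bar F(x)$ for $x\ge x_0$, integration against $\mathrm dk_n$ gives $\mathbb Ek_n(Z)\ge\ell'\{\mathbb Ek_n(Y^+)-k_n(x_0)\}$. Therefore

$$\ell\le\liminf_{n\to\infty}\frac{\mathbb Ek_n(Z)}{\mathbb Ek_n(Y^+)}.\tag{5}$$

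(i) For $\epsilon>0$, put $\rho_-=(\rho-\epsilon)^+$, $\rho_+=\rho+\epsilon$ and $k_n(x)=x^{\rho_-}\min(x,n)^{\rho_+-\rho_-}$. Then $\mathbb Ek_n(Y^+)$ is finite and tends to infinity, and $k_n(x)\le x^{\rho_+}$. Moreover,
$$k_n(\lambda x)\le\max(\lambda^{\rho_-},\lambda^{\rho_+})\,k_n(x),\qquad\lambda>0.$$
Let $\delta\in(0,1)$ and $\delta'=\delta/\{2\max(1,t)\}$. For $x\ge x_0\ge2K/\delta$,
$$\Pr(Z>x)\le\Pr\{Y>(1-\delta)x\}+\Pr\{tY>(1-\delta)x\}+\bar F(\delta'x_0)\,\bar F(\delta'x).$$
Indeed, if $Z>x$ and neither $Y_1^+$ nor $tY_2^+$ exceeds $(1-\delta)x$, then both exceed $\delta x/2$. Integrating against $\mathrm dk_n$ and using (5) gives
$$\ell\le(1-\delta)^{-\rho_+}\{1+\max(t^{\rho_-},t^{\rho_+})\}+\bar F(\delta'x_0)(\delta')^{-\rho_+}.$$
Let $x_0\to\infty$, and then $\delta,\epsilon\downarrow0$.

(ii) Put $m_j=\mathbb E(Y^+)^j/j!$, with $m_0=1$. Since $\beta=0$, the sequence $m_j^{1/j}$ is unbounded. Take $k_n(x)=x^n$ along a sequence of $n$ for which $R_n=m_n^{1/n}$ is a record value. Then $R_n\to\infty$ and $m_j\le R_n^j$ for $j\le n$. The multinomial theorem gives
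$$\frac{\mathbb EZ^n}{\mathbb E(Y^+)^n}=R_n^{-n}\sum_{i+j+l=n}t^im_i\,m_j\frac{K^l}{l!}\le e^{K/R_n}\sum_{i=0}^nt^i\frac{m_i}{R_n^i}.$$
The $i$th term of the last sum is at most $t^i$, and it tends to zero for each fixed $i\ge1$. So the right side tends to one.

(iii) Choose $0<\beta_-<\beta<\beta_+<\beta/t$, and put $k_n(x)=\exp\{\beta_-x+(\beta_+-\beta_-)\min(x,n)\}$. Then $\mathbb Ek_n(Y^+)$ is finite and tends to infinity. Since $k_n(x+y)\le k_n(x)e^{\beta_+y}$ for $y\ge0$, inequality (5) gives $\ell\le\mathbb Ee^{\beta_+(tY^++K)}<\infty$. ∎

**Lemma A.4.** *If $0<\beta<\infty$ and $\chi_t$ exists for all sufficiently small $t>0$, then $\bar F\in\mathscr L_\beta$.*

*Proof.* By Lemmas A.3(iii) and A.1, $\bar F(x-s)\le Ce^{Bs}\bar F(x)$ for all $x$ and all $s\ge0$. By Helly's theorem, every sequence $x_n\to\infty$ has a subsequence along which
$$\bar F(x_n+s)/\bar F(x_n)\to\phi(s)\qquad\text{for every real }s.$$
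The limit is positive and nonincreasing, with $\phi(0)=1$ and $\phi(s-v)\le Ce^{Bv^+}\phi(s)$.

Fix a small $t_0$ with $Bt_0<\beta$. For $t\le t_0$, dominated convergence in (4), with $w=x_n+s$, gives

$$2(1-\chi_t)=\frac{\mathbb E|\xi-\mathbb E\xi|}{\mathbb E\xi},\qquad\xi=\phi(s-tY),\quad s\in\mathbb R.\tag{6}$$

The left side depends neither on $s$ nor on the subsequence.

The monotone function $\phi$ is differentiable almost everywhere. At a point $s$ of differentiability, $|\phi(s-v)-\phi(s)|\le C_s|v|e^{Bv^+}$ for all $v$. By A.2, $|Y|e^{Bt_0Y^+}$ is integrable. Hence $\{\xi-\phi(s)\}/t\to-\phi'(s)Y$ in $L^1$ as $t\downarrow0$, and (6) yields
$$-\frac{\phi'(s)}{\phi(s)}=\lim_{t\downarrow0}\frac{2(1-\chi_t)}{t\,\mathbb E|Y-\mathbb EY|}=:\gamma.$$
In particular this limit exists and is finite, and it is the same for all such $s$ and all subsequences.

It remains to exclude a singular part of $\phi$. Choose $y_1<y_2$ with $F(y_1)\bar F(y_2)>0$, and let $\xi'$ be an independent copy of $\xi$. For all $s$ and all small $t$,
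$$F(y_1)\bar F(y_2)\{\phi(s-ty_2)-\phi(s-ty_1)\}\le\tfrac12\mathbb E|\xi-\xi'|\le\mathbb E|\xi-\mathbb E\xi|=2(1-\chi_t)\mathbb E\xi\le C't\,\phi(s),$$
where $C'$ does not depend on $s$ or $t$. So $\phi$ is locally Lipschitz, and therefore $\phi(s)=e^{-\gamma s}$. All subsequential limits agree, so $\bar F\in\mathscr L_\gamma$, and then $\gamma=\beta$. ∎

**Proof of Theorem 3.1.** Statement 2 trivially implies 1. Statement 3 implies 2 by Theorem 3.2, which is proved independently below. Assume statement 1, and note that $x^*=\infty$.

*Case $\rho<\infty$.* Lemmas A.2 and A.3(i) give $r(s)\le t^\rho$ whenever $s<t$. Hence $r(s)\le s^\rho$ for every $s>0$. Applying this to $1/s$ gives $\liminf_x\bar F(x/s)/\bar F(x)\ge s^\rho$. So $\bar F\in\mathrm{RV}_{-\rho}$, and $F$ is of type P.

*Case $\rho=\infty$, $\beta=0$.* By Lemma A.3(ii), $\chi_t=1$ for $t<1$. Lemma A.2 then gives $r(s)=0$ for $s<1$, so $\bar F$ is rapidly varying. By (4), $\bar F(w-tY)/T_t(w)\to1$ in $L^1$. This ratio is monotone in $Y$, so $\bar F(w-ty)/T_t(w)\to1$ for each $y$ with $0<F(y)<1$. Comparing two such values of $y$ shows that $\bar F\in\mathscr L_0$.

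*Case $\beta>0$.* Lemma A.4 gives $\bar F\in\mathscr L_\beta$. If $M(\beta)=\infty$, then $F$ is of type E.

It remains to show that $\bar F\in\mathscr S_\beta$ whenever $\bar F\in\mathscr L_\beta$, $\beta\ge0$, $M(\beta)<\infty$ and $\chi_1$ exists. By Fatou's lemma, every limit point $z$ of $\bar F(w)/T_1(w)$ lies in $[0,1/M(\beta)]$. By (4), it satisfies $\chi_1=\mathbb E\min(1,ze^{\beta Y})$. The right side is strictly increasing in $z$ on that interval. So $T_1/\bar F$ converges in $(0,\infty]$. For $x>0$,
$$\frac{\Pr(Y_1^++Y_2^+>x)-T_1(x)}{\bar F(x)}=2\,\mathbb E\Big[1-\frac{\bar F(x-Y)}{\bar F(x)};\,Y<0\Big]\longrightarrow2\{\mathbb Ee^{\beta Y^+}-M(\beta)\}.$$
Thus F3 applies to $Y^+$, and it gives $T_1/\bar F\to2M(\beta)$. So $F$ is of type S or C. ∎

**Proof of Theorem 3.2.** *Types P, S and C.* Put $Z_a^i=X_a-a_iY_i$. By F2,
$$\Pr(X_a>w)\sim C_a\bar F(w),\qquad C_a=\sum_i\omega(a_i)\,\mathbb Ee^{\beta Z_a^i}>0.$$
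Also, $\Pr(a_iY>w-z)/\bar F(w)\to\omega(a_i)e^{\beta z}$, boundedly for bounded $z$.

Let $B_i=\{\max_{k\ne i}|Y_k|\le K\}$. For large $w$, the events $B_i\cap\{X_a>w\}$ are disjoint, since the $i$th of them forces $Y_i>K$. Their total probability, divided by $\bar F(w)$, tends to $\sum_i\omega(a_i)\mathbb E[e^{\beta Z_a^i};B_i]$. This increases to $C_a$ as $K\to\infty$. So the part of $\{X_a>w\}$ outside $\bigcup_iB_i$ is negligible when $w\to\infty$ and then $K\to\infty$.

On $B_i$, condition on $(Y_k)_{k\ne i}$. The two exceedances are then nested events for $Y_i$. Since $p\sim C_a\bar F(w_a)\sim C_b\bar F(w_b)$, we obtain
$$\chi(a,b)=\sum_i\mathbb E\min\Big\{\frac{\omega(a_i)e^{\beta Z_a^i}}{C_a},\ \frac{\omega(b_i)e^{\beta Z_b^i}}{C_b}\Big\}.$$
In type P this is (i). In types S and C, only $i\in I_a\cap I_b$ contribute, and $C_a=|I_a|\,\mathbb Ee^{\beta X_a}/M(\beta)$. Multiplying inside the $i$th expectation by the independent mean-one factor $e^{\beta Y_i}/M(\beta)$ gives (ii).

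*Type E.* If $I_a=I_b=I$, then $U=\sum_{i\in I}Y_i$ has its tail in $\mathscr L_\beta$. By F1,
$$p\sim\mathbb Ee^{\beta Z_a}\Pr(U>w_a)\sim\mathbb Ee^{\beta Z_b}\Pr(U>w_b).$$
The formula follows by conditioning on $(Z_a,Z_b)$, with dominated convergence justified by F1.

If $I_a\ne I_b$, we may assume by symmetry that some $j$ lies in $I_b\setminus I_a$. We apply (3) with $B=\{Y_j\le K\}$, $K>0$. The variable $X_a-a_jY_j$ has its tail in $\mathscr L_\beta$. Choose $\gamma>\beta$ with $\gamma a_j<\beta$. By F1,
$$\limsup_{w\to\infty}\Pr(Y_j>K\mid X_a>w)\le C\,\mathbb E[e^{\gamma a_jY};Y>K],$$
and this tends to zero as $K\to\infty$.

Next, with $U=X_b-Y_j$, we have $\Pr(Y_j\le K,\,X_b>w)\le\Pr(U>w-K)$. We claim that the right side is $o\{\Pr(X_b>w)\}$.

- If $|I_b|\ge2$, then $U$ has its tail in $\mathscr L_\beta$, and Fatou's lemma gives $\liminf_w\Pr(X_b>w)/\Pr(U>w)\ge M(\beta)=\infty$.
- If $|I_b|=1$, then $U$ has a finite exponential moment of order greater than $\beta$, while $\log\Pr(X_b>w)\sim-\beta w$.

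The claim holds in both cases, so $\chi(a,b)=0$.

*Type W.* Suppose that $a_j=0<b_j$. For $y<x^*$, the event $\{Y_j\le y,\,X_b>w\}$ is null when $w$ is close to the upper endpoint of $X_b$. So (3) gives $\limsup_{p\downarrow0}\chi(a,b;p)\le\bar F(y)$, and we let $y\uparrow x^*$.

For equal supports, put $V(s)=\bar F(x^*-s)$ and $\zeta=(x^*-Y_i)_{i\le n}$. As $s\downarrow0$, the measures $\Pr(\zeta/s\in\cdot)/V(s)^n$ converge vaguely to $\mu_\alpha$ on $[0,\infty)^n$. We have $\{X_a>w_a\}=\{\zeta/s_a\in\Delta_a\}$, where $s_a=x^*\sum_ia_i-w_a$, and likewise for $b$. The normalization gives $\mu_\alpha(\Delta_a)=\mu_\alpha(\Delta_b)$, so $V(s_a)\sim V(s_b)$. The joint probability lies between the values of $\Pr(\zeta/s\in\Delta_a\cap\Delta_b)$ at $s=s_a$ and $s=s_b$. Both are asymptotic to $V(s_a)^n\mu_\alpha(\Delta_a\cap\Delta_b)$, while $p\sim V(s_a)^n\mu_\alpha(\Delta_a)$. ∎

For lighter tails we use the tilted laws $P_\theta(\mathrm dy)=e^{\theta y}F(\mathrm dy)/M(\theta)$. Their behaviour as $\theta\to\infty$ was studied by Balkema et al. (1999), but we need only the next two lemmas.

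**Lemma A.5.** *Let $X$ and $X'$ have continuous distribution functions and a tail dependence coefficient $\chi$. Put $\tau=F_X^{-1}\circ F_{X'}$. Suppose that $\mathbb Ee^{\theta X}<\infty$ for $0<\theta<\gamma$, and that either $\gamma=\infty$ or $\mathbb Ee^{\theta X}\to\infty$ as $\theta\uparrow\gamma$. Then*
$$\chi=\lim_{\theta\uparrow\gamma}\frac{\mathbb Ee^{\theta\min\{X,\tau(X')\}}}{\mathbb Ee^{\theta X}}.$$
*If $X$ and $X'$ have the same law, then $\tau(X')=X'$ almost surely.*

*Proof.* The ratio is the average of $\Pr\{\tau(X')>w\mid X>w\}$ with respect to the probability density $\theta e^{\theta w}\Pr(X>w)/\mathbb Ee^{\theta X}$. This conditional probability tends to $\chi$ at the upper endpoint of $X$. For any $w_0$ below that endpoint, the density gives $(-\infty,w_0]$ mass at most $e^{\theta w_0}/\mathbb Ee^{\theta X}$, which tends to zero. ∎

**Lemma A.6.** *Let $\beta=\infty$, and let $F$ be in the Gumbel max-domain of attraction. Let $Y\sim P_\theta$, and let $\varepsilon$ be an independent standard exponential variable. For each fixed $s$, the total variation distance between the laws of $\theta Y-\varepsilon$ and $\theta Y-\varepsilon+s$ tends to zero as $\theta\to\infty$.*

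*Proof.* The density of $Y-\varepsilon/\theta$ is $\theta e^{\theta y}\bar F(y)/M(\theta)$. With the notation of F5, let $\pi$ be the probability density on $[y_0,x^*)$ proportional to $\exp\{\theta y-\int_{y_0}^y\mathrm dv/g(v)\}$. Both densities concentrate at $x^*$ as $\theta\to\infty$, and $c(y)\to c$ there. So their $L^1$ distance tends to zero. Also $\pi(y_0)\to0$. Both $\pi$ and $g\pi$ vanish at $x^*$, because $g$ grows at most linearly and $\beta=\infty$.

Put $\zeta=1/(\theta g)$. Then $\pi'=\theta(1-\zeta)\pi$ and $(g\pi)'=(g'+\zeta^{-1}-1)\pi$. Integrating these identities gives
$$\mathbb E_\pi\zeta=1+\pi(y_0)/\theta\to1,\qquad\mathbb E_\pi\zeta^{-1}=1-\mathbb E_\pi g'-g(y_0)\pi(y_0)\to1.$$
By the Cauchy–Schwarz inequality,
$$(\mathbb E_\pi|\zeta-1|)^2\le\mathbb E_\pi\zeta\cdot\mathbb E_\pi(\zeta-2+\zeta^{-1})\to0.$$
The total variation of the function $\pi$ on $\mathbb R$ is therefore $\pi(y_0)+\theta\,\mathbb E_\pi|\zeta-1|=o(\theta)$. Hence $\|\pi(\cdot+s/\theta)-\pi\|_1\to0$. ∎

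**Proof of Theorem 3.3.** Part (i) is contained in Lemma A.1.

(ii) For $0<r<1$, put
$$H_\theta(r)=\frac{M(\theta)^2}{M\{(1+r)\theta\}\,M\{(1-r)\theta\}}\le1.$$
We first show that $H_\theta=H_\theta(r)$ converges as $\theta\to\infty$. Consider the pair $S\pm rS'$, where $S=\sum_{i\le2m}Y_i$ and $S'=\sum_{i\le m}(Y_i-Y_{m+i})$. Its two components have the same law. By Lemma A.5, its coefficient is
$$\chi^{(m)}=\lim_{\theta\to\infty}H_\theta^m\;\mathbb E_\theta e^{-r\theta|S'|},$$
where the $Y_i$ are independent with law $P_\theta$ under $\mathbb E_\theta$. Since $\mathbb E_\theta\cosh\{r\theta(Y_1-Y_2)\}=1/H_\theta$, we have $\mathbb E_\theta(r\theta S')^2\le2m/H_\theta$. Jensen's inequality gives
$$\exp(-\sqrt{2m/H_\theta})\le\mathbb E_\theta e^{-r\theta|S'|}\le1.$$
Let $H^*$ and $H_*$ be the upper and lower limits of $H_\theta$. If $H^*>0$, then
$$(H^*)^m\exp(-\sqrt{2m/H^*})\le\chi^{(m)}\le H_*^m\qquad\text{for all }m.$$
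Taking $m$th roots and letting $m\to\infty$ gives $H^*=H_*$. So $\delta(r)=-\lim_\theta\log H_\theta(r)$ exists in $[0,\infty]$ for every $r$.

Now let $b\ne a$ be a permutation of $a$ with $\chi(a,b)>0$. By (i), $J_a=J_b$. Lemma A.5 and the bound $\min(x,y)\le(x+y)/2$ give
$$0<\chi(a,b)\le\liminf_{\theta\to\infty}\prod_i\frac{M\{\theta(a_i+b_i)/2\}}{\{M(\theta a_i)M(\theta b_i)\}^{1/2}}.$$
Each factor is at most one. Taking $i$ with $a_i\ne b_i$ shows that $\delta(r_0)<\infty$ for $r_0=|a_i-b_i|/(a_i+b_i)\in(0,1)$.

Let $\Lambda_\theta(r)=\log\mathbb E_\theta e^{r\theta\{Y-\kappa'(\theta)\}}$. This function is nonnegative, and $\Lambda_\theta(r)+\Lambda_\theta(-r)=-\log H_\theta(r)$. So $\Lambda_\theta(\pm r_0)$ stay bounded as $\theta\to\infty$. These uniform exponential moments justify the Taylor expansion
$$-\log H_\theta(r)=r^2\theta^2\kappa''(\theta)+O(r^3),\qquad r\downarrow0,$$
uniformly in large $\theta$. The upper and lower limits of $\theta^2\kappa''(\theta)$ are thus both within $O(r)$ of $\delta(r)/r^2$. Hence $\theta^2\kappa''(\theta)\to\alpha$ for some $\alpha\in[0,\infty)$.

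It follows that $x^*=\lim_\theta\kappa'(\theta)$ is finite and that $\theta\{x^*-\kappa'(\theta)\}\to\alpha$. The Laplace transform $L(\theta)=\mathbb Ee^{-\theta(x^*-Y)}$ therefore satisfies $\theta L'(\theta)/L(\theta)\to-\alpha$, so $L\in\mathrm{RV}_{-\alpha}$. Karamata's Tauberian theorem (Bingham et al., 1987, Section 1.7) gives $\bar F(x^*-1/\theta)\sim L(\theta)/\Gamma(1+\alpha)$. So $F$ is of type W.

(iii) By (i), we may assume that all weights are positive. Suppose that $a$ and $b$ are not proportional and that $\chi(a,b)$ exists. Let $Q$ be the measure under which the $Y_i$ are independent with laws $P_{\theta a_i}$. With $\tau$ as in Lemma A.5, put $V=\theta\{\tau(X_b)-X_a\}$. Then $\mathbb E_Qe^V=1$, so for every $L>0$,
$$\chi(a,b)=\lim_{\theta\to\infty}\mathbb E_Q\min(1,e^V)\le2e^{-L}+\limsup_{\theta\to\infty}Q(|V|\le L).$$
It suffices to show that $Q(|V|\le L)\to0$.

The set $\{(\theta\tau(v),\theta v)\}$ is totally ordered in the plane, because $\tau$ is nondecreasing. Let $N_\theta$ be its $(L+1)$-neighbourhood in the maximum norm. The translates of $N_\theta$ by integer multiples of $(2L+3)(1,-1)$ are then pairwise disjoint.

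Put $W_i=\theta Y_i-\varepsilon_i/a_i$, with independent standard exponential $\varepsilon_i$, and let $\xi=(a\cdot W,\,b\cdot W)$. The difference $(\theta X_a,\theta X_b)-\xi$ is independent of the $Y_i$, and its law does not depend on $\theta$. It has norm at most one with some probability $c_0>0$. Hence
$$c_0\,Q(|V|\le L)\le Q(\xi\in N_\theta).$$
Since $a$ and $b$ are linearly independent, each fixed translation of $\xi$ is induced by a fixed translation of $W$. By Lemma A.6, this changes the law of $\xi$ by $o(1)$ in total variation. Using $k$ disjoint translates gives $\limsup_\theta Q(\xi\in N_\theta)\le1/k$ for every $k$. ∎

**Proof of Corollary 3.4.** By Theorem 3.1, $F$ has one of the six types. On partially overlapping pairs, Theorems 3.2 and 3.3(i) show that $\chi>0$ in type P, that $\chi=0$ in types W and N, and that $\chi$ is rational in type S. In types S, C and E,
$$\chi_t=\mathbb E\min\{1,\,e^{\beta tY}/M(\beta t)\}\quad(t<1),\qquad\chi_t=0\quad(t>1).$$
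On $(0,1)$ this function is continuous and positive, and it tends to one as $t\downarrow0$. It is strictly less than one if $\beta>0$. This proves (i) and (ii). Its limit as $t\uparrow1$ is zero exactly when $M(\beta)=\infty$, and then $\chi_1=0$ as well. This proves (iii).

For (iv), first let the tail be exponential, and take $n=2$ with positive weights. Then $\chi=0$ on the open set $\{a_1>a_2,\ b_1<b_2\}$. On the open set $\{a_1>a_2,\ b_1>b_2,\ a_2/a_1\ne b_2/b_1\}$, we have $0<\chi<1$.

Conversely, in types P and W we have $\chi>0$ for all positive weights. In type S we have $\chi\in\{0,1\}$ whenever both maximizers are unique. A distribution of type N in a max-domain of attraction is in the Gumbel domain, so $\chi\in\{0,1\}$ by Theorem 3.3(iii). In each of these cases, one of the two sets has empty interior. ∎

## Appendix B: Proofs for Section 4

Put $f_1(t)=G(-t)$, $f_2(t)=G(h-t)$ and $X_k=\int f_k\,\mathrm d\mathcal M$. The variables $X_1=u(0)$ and $X_2=u(h)$ have the same law. This law is continuous: since $F$ is continuous, $\mathcal M$ has a Gaussian part or an infinite Lévy measure $\nu$.

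**Proof of Theorem 4.1.** (i) By F2 and F4, $\bar F\sim M(\beta)\bar\nu$. Hence, for $0\le f\le1$ and real $z$,
$$\nu\{y:fy>w-z\}/\bar\nu(w)\to\omega(f)e^{\beta z},\qquad w\to\infty.$$
By dominated convergence, the Lévy measure of $X_1$ has tail asymptotic to $m\bar\nu(w)$, where $m=\int\omega(G(t))\,\mathrm dt\ge|A|>0$. So F2 and F4 give

$$\Pr(X_1>w)\sim m\,\mathbb Ee^{\beta X_1}\,\bar\nu(w).\tag{7}$$

Fix $K>0$, and let $N$ count the jumps $(t,y)$ of $\mathcal M$ with $f_1(t)y>w-K$. It is Poisson with mean $O\{\bar\nu(w)\}$, so $\mathbb E[N;N\ge2]=o\{\bar\nu(w)\}$. By the Mecke formula (Last and Penrose, 2018, Theorem 4.1),
$$\mathbb E[N;\,X_1>w,\,X_2>w]=\int\mathbb E\,\nu\{y:f_1(t)y>w-\min(K,X_1),\ f_2(t)y>w-X_2\}\,\mathrm dt.$$
The two conditions on $y$ are nested. The integrand is at most $\bar\nu(w-K)$, and it vanishes off a bounded set. Moreover, either $\beta=0$ or $\omega$ takes only the values zero and one. Dominated convergence therefore gives
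$$\frac{\Pr(N\ge1,\,X_1>w,\,X_2>w)}{\bar\nu(w)}\to\int\min\{\omega(f_1),\omega(f_2)\}\,\mathrm dt\;\cdot\;\mathbb Ee^{\beta\min(K,X_1,X_2)}.$$
Taking $h=0$ and comparing with (7), we find
$$\frac{\Pr(N=0,\,X_1>w)}{\bar\nu(w)}\to m\,\mathbb E\big[e^{\beta X_1}-e^{\beta\min(K,X_1)}\big],$$
which vanishes as $K\to\infty$. Letting $K\to\infty$ and dividing by (7) proves (i).

(ii) For $0<\theta<\beta$, we have $\log\mathbb Ee^{\theta X_1}=\int\kappa(\theta f_1)\,\mathrm dt$. If $\beta<\infty$, this tends to infinity as $\theta\uparrow\beta$, because $|A|>0$ and $\kappa$ is bounded below on $[0,\beta]$. So Lemma A.5 applies with $\gamma=\beta$ in both cases. If $\chi_u(h)$ exists, then
$$\chi_u(h)\le\liminf_{\theta\uparrow\beta}\frac{\mathbb Ee^{\theta(X_1+X_2)/2}}{\mathbb Ee^{\theta X_1}}=\liminf_{\theta\uparrow\beta}\exp\Big(-\int\Psi_\theta\,\mathrm dt\Big),$$
where, by convexity,
$$\Psi_\theta=\tfrac12\kappa(\theta f_1)+\tfrac12\kappa(\theta f_2)-\kappa\{\theta(f_1+f_2)/2\}\ge0.$$
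By Fatou's lemma, it suffices to show that $\Psi_\theta\to\infty$ on a set of positive measure. A bounded set of positive measure cannot be invariant, up to null sets, under a nonzero translation. So $\{f_1=1>f_2\}$ and $\{f_1>0=f_2\}$ both have positive measure.

If $\beta<\infty$, then on the first set $\kappa(\theta f_1)\to\infty$ while the other two terms stay bounded.

If $\beta=\infty$, use the second set, where $2\Psi_\theta=\log\{M(s)/M(s/2)^2\}$ with $s=\theta f_1\to\infty$. For $y<x^*$, the Cauchy–Schwarz inequality gives
$$M(s/2)\le e^{sy/2}+\{M(s)\bar F(y)\}^{1/2},$$
and $e^{sy}/M(s)\to0$. Hence $\limsup_sM(s/2)^2/M(s)\le\bar F(y)$. Letting $y\uparrow x^*$ completes the proof. ∎

**Proof of Corollary 4.2.** By Theorem 3.1, $F$ has one of the six types. In types E, W and N, Theorem 4.1(ii) excludes asymptotic dependence at every nonzero lag. In type P, Theorem 4.1(i) gives $\chi_u(h)>0$ whenever $|D\cap(D+h)|>0$. In types S and C, the kernel of Example 2 gives $\chi_u(h)>0$ for $\|h\|<2r$ and $\chi_u(h)=0$ for $2r\le\|h\|<2R$. ∎
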